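\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\title[Favard and Bohr constants for high powers of the Laplacian]{On the Favard and Bohr constants on the sphere for high powers of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
On the circle the Bohr and Favard constants coincide and stay bounded as the order $r$ of the derivative grows. We show that on spheres they separate by a power of $r$. For functions with bounded $(-\Delta)^{r/2}f$, in the limit of large degree, the Bohr constant on $S^d$ has order $r^{(d-1)/2}$, and no linear method of approximation does better. On $S^2$ and $S^3$ the Favard constant is only $r^{o(1)}$, although it tends to infinity. In every dimension it is at most $r^{(d-2)/8+o(1)}$, and it is $r^{o(1)}$ whenever the Nikodym maximal conjecture holds. Conversely, a bound for the Favard constant limits the compression of Besicovitch families of tubes.

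The main tool is a pointwise square function inequality, valid in all dimensions. A sum of wave packets on the paraboloid is bounded by the square function of their majorants, up to a subpolynomial factor, once a suitable function with spectrum on the convex side has been subtracted.
\end{abstract}
\maketitle

\section{The Bohr and Favard theorems}

Let $f$ be a $2\pi$-periodic function with $\norm{f^{(r)}}_\infty\leq1$. Bohr~\cite{Bohr}, for $r=1$, and Favard~\cite{Favard1936}, for general $r$, proved that
\[
 \norm{f}_\infty\leq K_rn^{-r}
\]
if $f$ has no frequencies of modulus less than $n$. Favard~\cite{Favard1937} and Akhiezer and Krein~\cite{AK} then showed that, with no condition on the frequencies, the same quantity bounds the distance from $f$ to the trigonometric polynomials of degree less than $n$. Both inequalities are sharp, with
\[
 K_r=\frac4\pi\sum_{j=0}^\infty\frac{(-1)^{j(r+1)}}{(2j+1)^{r+1}};
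\]
see~\cite[Chapter~7]{DL}.

Three features of this theorem concern us. The two problems have the same constant. That constant is attained by a linear method of approximation. Finally, $K_r\leq\pi/2$ for all $r$, so that higher smoothness costs nothing in the constant. The last property is an ingredient in the estimates of Jackson--Stechkin constants by Foucart, Kryakin, and Shadrin~\cite{FKS}.

We shall see that in several variables the first two features fail by a power of $r$. The third also fails, but on $S^2$ and $S^3$ only by a subpolynomial factor.

\section{Best approximation on the sphere}\label{sec:sphere}

Let $d\geq2$, and let $\Delta$ be the Laplace--Beltrami operator on $S^d$. We write $\mathcal H_{<n}$ for the span of the spherical harmonics of degrees less than $n$, and $E_{n-1}(f)$ for the uniform distance from $f$ to this space. The Bohr and Favard constants of order $r$ are
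\begin{align*}
 H_r(n,S^d)&=\sup\{\norm{f}_\infty:\ f\perp\mathcal H_{<n},\ \|(-\Delta)^{r/2}f\|_\infty\leq1\},\\
 K_r(n,S^d)&=\sup\{E_{n-1}(f):\ \|(-\Delta)^{r/2}f\|_\infty\leq1\}.
\end{align*}
By heat regularization, it does not matter whether $(-\Delta)^{r/2}f$ is required to be smooth or merely bounded.

For fixed $r$ both constants are $O(n^{-r})$; see Pawelke~\cite{Pawelke}, Kamzolov~\cite{Kamzolov}, and Dai and Xu~\cite{DaiXu}. For $r=2$, Solyanik~\cite{Solyanik} determined the Bohr constant at each $n$ in every dimension. He also discovered that $K_2(n,S^d)<H_2(n,S^d)$ for $d=2,3$ and $n\geq2$. The gap obtained there tends to zero after multiplication by $n^2$, and it is left open whether the two problems differ in the limit of large degree.

Here we compare the two problems for large $r$, where the difference turns out to be very large. The Bohr constant is governed by the $L^1$ norm of a kernel, and a routine calculation gives
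\begin{equation}\label{eq:introBohr}
 c\,r^{(d-1)/2}\leq n^rH_r(n,S^d)\leq C\,r^{(d-1)/2}.
\end{equation}
No linear method has a smaller error. Our main result is that, for $d=2$ and $d=3$ and every $\eps>0$,
\begin{equation}\label{eq:introFavard}
 c\,(\log r)^{c}\leq n^rK_r(n,S^d)\leq C_\eps\,r^{\eps}.
\end{equation}
Both statements hold for all sufficiently large $r$ and all $n\geq n_0(r,d)$, with positive constants independent of $r$ and $n$; see Theorems~\ref{thm:Bohr}, \ref{thm:S2S3}, and~\ref{thm:lower}. Thus best approximation removes the whole power of $r$ that is lost by linear methods.

In arbitrary dimension the growth of the Favard constant is tied to the Kakeya problem. Theorem~\ref{thm:upper} bounds it by a norm of the Nikodym maximal operator. This gives $C_\eps r^{(d-2)/8+\eps}$ unconditionally, and gives~\eqref{eq:introFavard} in every dimension in which the Nikodym maximal conjecture holds. For $d=3$ the theorem of Wang and Zahl~\cite{WZ} suffices. Theorem~\ref{thm:lower} shows that some estimate of this kind is necessary.

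The mechanism is as follows. The relevant kernel is a sum of about $r^{(d-1)/2}$ wave packets, whose frequencies lie near the boundary of the ball of admissible frequencies. These packets can add coherently at a point, which produces~\eqref{eq:introBohr}. Theorem~\ref{thm:square} shows that such interference can always be cancelled by frequencies from inside the ball, chosen in a way that depends on the function. Only the geometric overlap of the packets then remains.

The closest earlier result known to us is an inequality of Paley type in two variables, due to Yudin~\cite{Yudin} and Fournier~\cite{Fournier}. If the Fourier coefficients of an integrable function on $\mathbb T^2$ vanish on one side of a strictly convex curve, then those on the curve are square summable. That theorem concerns discrete frequencies in the plane. Ours allows wave packets and any dimension, at the cost of a subpolynomial factor.

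Several ideas in the proof are borrowed. The division into transversal and narrow configurations is that of Bourgain and Guth~\cite{BG}, and the induction is modelled on the decoupling theorem of Bourgain and Demeter~\cite{BD}. The passage from the paraboloid to the sphere uses the iteration of Pramanik and Seeger~\cite{PS}. We also use the multilinear Kakeya inequality~\cite{BCT,Guth}, C\'ordoba's way of passing from square functions to maximal functions~\cite{Cordoba}, and Fefferman's use of Besicovitch sets~\cite{Fefferman}. The new step is to combine the induction with analytic multipliers, which suppress a packet on a sparse set while adding only interior frequencies.

Sections~\ref{sec:euclid} and~\ref{sec:Bohr} contain the reduction to $\R^d$ and the Bohr estimate. Sections~\ref{sec:damping} and~\ref{sec:paraboloid} prove the square function inequality. The remaining sections treat the Favard constant. We assume throughout that $r\geq4d$.

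\section{Passage to Euclidean space}\label{sec:euclid}

We dilate the sphere to radius $n$ and write $|D|=\sqrt{-\Delta}$, both on $nS^d$ and on $\R^d$. On $nS^d$ the eigenvalue of $|D|$ in degree $\ell$ is $\sqrt{\ell(\ell+d-1)}/n$. It is at least $1$ for $\ell\geq n$ and at most $1+O(1/n)$ for $\ell<n$.

Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-\frac12,\infty)$, and put
\[
 \varphi_r(s)=s^{-r}\chi(r(s-1)),\qquad T_r=\varphi_r(|D|).
\]
The Euclidean Favard constant, in its dual form, is
\begin{equation}\label{eq:kappa}
 \kappa_r=\sup\{\norm{T_r\mu}_1:\ \norm{\mu}_{L^1(\R^d)}\leq1,\ \widehat\mu(\zeta)=0\text{ for }|\zeta|\leq1\}.
\end{equation}

We need one standard fact about kernels. Let $a$ be smooth on $[0,\infty)$, constant near zero, and equal to a multiple of $s^{-r}$, possibly zero, for large $s$. The kernels of $a(|D|)$ on $nS^d$ and on $\R^d$, with respect to Riemannian volume, are functions $k_n$ and $k$ of the distance, and
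\begin{equation}\label{eq:kernels}
 |k_n(\rho)|\leq C_a(1+\rho)^{-d-1},\qquad k_n\to k\ \text{ locally uniformly}.
\end{equation}
For compactly supported $a$ these are the localization estimate and the Mehler--Heine limit; see~\cite[\S\,2.6]{DaiXu} and~\cite[\S\,2]{DGT}. The general case follows by summing dyadic pieces.

Normal coordinates on a ball of fixed radius in $nS^d$ distort distances and volumes by a factor $1+o(1)$. Hence, if $\mu$ is supported in such a ball, the $L^1$ norms of $a(|D|)\mu$ computed on $nS^d$ and on $\R^d$ differ by $o(1)\norm{\mu}_1$, uniformly in $\mu$.

\begin{proposition}\label{prop:transfer}
For every $d\geq2$, $\lim_{n\to\infty}n^rK_r(n,S^d)=\kappa_r$.
\end{proposition}

\begin{proof}
By duality, $n^rK_r(n,S^d)$ is the supremum of $|\int g\,\overline{T_r\mu}|$ on $nS^d$, where $g$ has mean zero, $|g|\leq1$, $\norm{\mu}_1\leq1$, and $\mu\perp\mathcal H_{<n}$.

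Let $0<\eta<1/(2r)$, and take $a=1$ on $[0,1-\eta]$ and $a=0$ on $[1,\infty)$. For any $\mu\in L^1(\R^d)$, a dilation of~\eqref{eq:kappa} applies to $\mu-a(|D|)\mu$ and gives
\begin{equation}\label{eq:stable}
 \norm{T_r\mu}_1\leq(1-\eta)^{-r}\kappa_r\norm{\mu}_1+C_{r,\eta}\norm{a(|D|)\mu}_1.
\end{equation}
Now let $\mu\perp\mathcal H_{<n}$ on $nS^d$. Choose a partition of unity $\psi_j\geq0$, subordinate to balls of radius $L$, with
\[
 \sum_j|\psi_j(x)-\psi_j(y)|\leq C\min(1,\dist(x,y)/L).
\]
Since $a(|D|)\mu=0$, the function $a(|D|)(\psi_j\mu)$ is a commutator applied to $\mu$. By~\eqref{eq:kernels}, the $L^1$ norms of these functions sum to $O(L^{-1}\log L)\norm{\mu}_1$. Apply~\eqref{eq:stable} to each $\psi_j\mu$ in normal coordinates and add. Letting $n\to\infty$, then $L\to\infty$, and then $\eta\to0$, we find that the upper limit is at most $\kappa_r$.

Conversely, take an almost extremal $\mu$ in~\eqref{eq:kappa} and dilate it slightly, so that $\widehat\mu=0$ for $|\zeta|\leq1+2\eta$. This time take $a=1$ on $[0,1+\eta]$ and $a=0$ on $[1+2\eta,\infty)$. Truncate $\mu$ to a large ball, move it to $nS^d$, and replace it by $\mu-a(|D|)\mu$. For large $n$ the result is orthogonal to $\mathcal H_{<n}$, and the norms of $\mu$ and $T_r\mu$ have changed arbitrarily little.

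By~\eqref{eq:kernels}, almost all the norm of $T_r\mu$ lies in a ball whose radius is independent of $n$. Let $g$ be the sign of $T_r\mu$ on this ball, and outside it the constant of size $O(n^{-d})$ which makes the mean zero. This gives the matching lower bound.
\end{proof}

\section{The Bohr constant in arbitrary dimension}\label{sec:Bohr}

The upper bound for the Bohr constant comes from the kernel of $T_r$. The lower bound comes from a spherical wave which focuses at one point.

\begin{theorem}\label{thm:Bohr}
Estimate~\eqref{eq:introBohr} holds for all sufficiently large $r$ and all $n\geq n_0(r,d)$, with constants depending only on $d$.
\end{theorem}

\begin{proof}
We have $|\varphi_r^{(j)}(s)|\leq C_jr^js^{-r}$ on the support of $\varphi_r$. Hence the derivatives of order $j$ of $\varphi_r(|\zeta|)$ have $L^2$ norm $O(r^{j-1/2})$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the Euclidean kernel $k$ of $T_r$ satisfies
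\begin{equation}\label{eq:L1kernel}
 \norm{k}_1\leq Cr^{d/2}\norm{(1+|z|/r)^dk}_2\leq Cr^{(d-1)/2}.
\end{equation}
If $f\perp\mathcal H_{<n}$ on $nS^d$, then $f=T_r|D|^rf$. The upper bound therefore follows from~\eqref{eq:kernels}.

Let $\jmath(|z|)$ be the Fourier transform of normalized measure on the unit sphere of $\R^d$. Each derivative of $\jmath$ is $O((1+\rho)^{-(d-1)/2})$. Take a nonzero smooth $\phi\geq0$ supported in $(1,2)$, and put
\[
 g(z)=\int\phi^{(d)}(u)\,\jmath\bigl((1+u/r)|z|\bigr)\,du.
\]
We estimate this integral directly for $|z|\geq r$, and after $d$ integrations by parts for $|z|\leq r$. In both cases $|g|\leq Cr^{-(d-1)/2}$. On the other hand, as $r\to\infty$,
\[
 T_rg(0)=\int\phi^{(d)}(u)(1+u/r)^{-r}\,du\longrightarrow\int\phi(u)e^{-u}\,du>0.
\]
The function $g$ is the kernel of a smooth multiplier supported in $[1+1/r,1+2/r]$. For large $n$, the kernel of the same multiplier on $nS^d$ is orthogonal to $\mathcal H_{<n}$. By~\eqref{eq:kernels} it gives the lower bound.
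\end{proof}

The averaging argument used in~\cite{Solyanik} applies here unchanged. Averaging a linear operator with values in $\mathcal H_{<n}$ over rotations does not increase its error on the class, and the averaged operator annihilates all harmonics of degree at least $n$. Every linear method therefore has error at least $H_r(n,S^d)$.

\section{Damping along lines}\label{sec:damping}

We prepare two lemmas. The first suppresses a function on a set which is sparse along one direction. The second finds such directions for any set of small density.

The spectrum of a bounded function is the support of its distributional Fourier transform. We call a nonnegative continuous function $a$ \emph{slow} for a norm $|\cdot|_*$ if
\[
 a(z')\leq C(1+|z-z'|_*)^Na(z)\qquad\text{for all }z,z'.
\]
Sums, products, powers, maxima, and quotients of positive slow functions are slow. A function which is slow for one norm is slow for any larger norm. The notation $\lesssim$ will allow dependence on the constants $C,N$, but never on a scale parameter.

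\begin{lemma}\label{lem:damping}
Write $z=(y,t)\in\R^{d-1}\times\R$, with dual variables $(\xi,\eta)$. Let $b>0$, $0<\ell_0\leq\ell$, and $M\geq1$. Suppose that $W\geq1$ is slow for $|y|/b+|t|/\ell_0$, and that the mean of $\log W$ on every segment of length $\ell$ parallel to the $t$-axis is at most $L$. Then there is a function $\Omega$ such that $|\Omega|\leq C/W$ and the spectrum of $\Omega-1$ lies in
\[
 |\xi|\leq1/b,\qquad M/\ell\leq\eta\leq1/\ell_0.
\]
The constant depends only on $d$, $M$, $L$, and the constants of slowness.
\end{lemma}

\begin{proof}
The hypotheses imply that $V=\log W$ is bounded. Let $\phi\geq0$ be an even Schwartz function on $\R$ with integral one and spectrum in $[-1,1]$. Let $\beta$ be an even real smooth function with compact support, equal to one on $[-M,M]$. Define $k$ by
\[
 \widehat k(\eta)=2\cdot\mathbf 1_{\eta>0}\,\widehat\phi(\ell_0\eta)\bigl(1-\beta(\ell\eta)\bigr),
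\]
and let $F$ be the convolution of $V$ with $k$ in the variable $t$.

Then $\operatorname{Re}F=V_0-V_1$, where $V_0$ is obtained from $V$ by the multiplier $\widehat\phi(\ell_0\eta)$, and $V_1$ from $V_0$ by the multiplier $\beta(\ell\eta)$. Slowness gives $|V_0-V|\leq C$. The function $V_0$ is nonnegative, and its means on the segments are at most $L$, so $|V_1|\leq C_ML$. Consequently $|e^{-F}|\leq C/W$.

The function $F$ is bounded and has spectrum in $\eta\geq M/\ell$. The exponential series shows that the same is true of $e^{-F}-1$. Now convolve $e^{-F}$ with a fixed Schwartz function of integral one, dilated so that its spectrum lies in $|\xi|\leq1/b$, $|\eta|\leq1/\ell_0$. The result $\Omega$ has the required spectrum. It satisfies $|\Omega|\leq C/W$ because $1/W$ is slow.
\end{proof}

We use the multilinear Kakeya inequality in the form proved by Guth~\cite[Theorem~2]{Guth}. Let $\mathcal T_1,\ldots,\mathcal T_d$ be finite families of cylinders of radius one in $\R^d$. Suppose that unit direction vectors, one from each family, always have determinant at least $\vartheta$ in modulus. Then
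\begin{equation}\label{eq:Guth}
 \int\prod_{j=1}^d\Bigl(\sum_{T\in\mathcal T_j}\mathbf 1_T\Bigr)^{1/(d-1)}
 \leq C_d\,\vartheta^{-1/(d-1)}\prod_{j=1}^d(\#\mathcal T_j)^{1/(d-1)}.
\end{equation}
Nonnegative weights may be introduced by repeating cylinders. The next lemma is a dual form of this inequality, close to the formulation in~\cite{CV}.

\begin{lemma}\label{lem:partition}
Let $\mathcal L_1,\ldots,\mathcal L_d$ be families of lines satisfying the same determinant condition. Every finite set $\mathcal B$ of unit lattice cubes can be written as $\mathcal B_1\cup\dots\cup\mathcal B_d$ so that each line of $\mathcal L_j$ meets at most $C_d(\#\mathcal B/\vartheta)^{1/d}$ cubes of $\mathcal B_j$.
\end{lemma}

\begin{proof}
Only the set of cubes met by a line matters, so we may assume that the families are finite. Give the lines nonnegative weights with total sum one. Let $f_j(q)$ be the total weight of the lines of $\mathcal L_j$ meeting the cube $q$. Apply~\eqref{eq:Guth} to the cylinders of radius $\sqrt d$ around the lines, and then H\"older's inequality. We obtain
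\[
 \sum_{q\in\mathcal B}\min_jf_j(q)\leq\sum_{q\in\mathcal B}\prod_jf_j(q)^{1/d}\leq C(\#\mathcal B/\vartheta)^{1/d}.
\]
The left side is the minimum of $\sum_{q,j}\lambda_j(q)f_j(q)$ over all $\lambda_j(q)\geq0$ with $\sum_j\lambda_j(q)=1$. By the minimax theorem, one choice of the $\lambda_j$ serves for all weights. Thus the sum of $\lambda_j$ over the cubes met by any line of $\mathcal L_j$ obeys the same bound. Take $\mathcal B_j=\{q:\lambda_j(q)\geq1/d\}$.
\end{proof}

\section{Approximation by frequencies inside the paraboloid}\label{sec:paraboloid}

In this section $d\geq1$ and $z=(x,t)\in\R^{d-1}\times\R$. We measure the depth of a frequency inside the paraboloid by
\[
 h(\xi,\eta)=\eta-|\xi|^2.
\]
For $v\in\R^{d-1}$ and $J\geq1$, put $|z|_{v,J}=|x+2tv|/J+|t|/J^2$.

A \emph{packet} with centre $v$ and scale $J$ is a pair $(Y_v,a_v)$ in which $a_v$ is bounded and slow for $|\cdot|_{v,J}$, $|Y_v|\leq a_v$, and the spectrum of $Y_v$ lies in
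\[
 |\xi-v|\leq C/J,\qquad |h|\leq C/J^2.
\]
A \emph{system} at scale $J$ is a finite family of such packets, with $|v|\leq C$ and with at most $C$ centres in any ball of radius $1/J$. Its \emph{sum} is $Y=\sum Y_v$, and its \emph{energy} is the function $S=\sum a_v^2$. The constants in these definitions, including those of slowness, are called structural. They are arbitrary, but independent of the scale.

\begin{theorem}\label{thm:square}
Let $\eps>0$ and $M\geq1$. For every system at scale $J$ there is a bounded function $P$, with spectrum in $h\geq MJ^{-2}$, such that
\[
 |Y(z)-P(z)|^2\leq CJ^\eps S(z)\qquad\text{for all }z.
\]
The constant depends only on $d$, $\eps$, $M$, and the structural constants.
\end{theorem}

With $P=0$ the best possible factor is $J^{d-1}$. We lower the exponent by induction, keeping at the same time a bound in the mean square. Let $\Av_J$ denote the average, in the variable $x$ only, over a ball of radius $J$. We call $\alpha\geq0$ \emph{admissible} in dimension $d$ if, for all $\eps$, $M$, and structural constants, every system has a bounded $P$ with spectrum in $h\geq MJ^{-2}$ such that
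\begin{equation}\label{eq:admissible}
 |Y-P|^2\lesssim J^{\alpha+\eps}S,\qquad \Av_J|Y-P|^2\lesssim J^\eps S.
\end{equation}

The exponent $d-1$ is admissible, with $P=0$. Indeed, the first bound is the Cauchy--Schwarz inequality. For the second, fix $t$ and multiply $Y$ by $\psi((x-x_0)/J)$, where $\psi$ is a Schwartz function with compact spectrum and $|\psi|\geq1$ on the unit ball. The summands then have boundedly overlapping spectra. Plancherel's theorem and slowness give
\begin{equation}\label{eq:orthogonal}
 \Av_J|Y|^2\lesssim S.
\end{equation}

We first record how an admissible exponent allows packets to be merged.

\begin{lemma}\label{lem:merge}
Suppose that $\alpha$ is admissible and $1\leq I\leq J$. Consider a system at scale $J$ whose centres lie within $C/I$ of $u$. There is a packet $(Q,a)$ with centre $u$ and scale $I$ such that $Q-Y$ has spectrum in $h\geq MJ^{-2}$, and
\[
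 a^2\lesssim(J/I)^{\alpha+\eps}S,\qquad \Av_Ja^2\lesssim(J/I)^\eps S.
\]
The constants in the spectral condition on the packet $(Q,a)$ do not depend on $M$.
\end{lemma}

\begin{proof}
Multiply by $e^{-i(u\cdot x+|u|^2t)}$ and use the variables $((x+2tu)/I,\,t/I^2)$. This replaces $\xi$ by $I(\xi-u)$, $h$ by $I^2h$, and $J$ by $J/I$. We may therefore assume that $u=0$ and $I=1$.

Take $P$ from~\eqref{eq:admissible}. Let $\phi$ be a fixed Schwartz function whose Fourier transform has compact support and equals one near the spectrum of $Y$. Put
\[
 Q=(Y-P)*\phi=Y-P*\phi,\qquad a^2=C\,|Y-P|^2*(1+|z|)^{-N'}.
\]
Then $a$ is slow for $|z|$, and $|Q|\leq a$ by the Cauchy--Schwarz inequality. Since $S$ is slow for $|z|$, both estimates follow from~\eqref{eq:admissible} when $N'$ is large.
\end{proof}

To \emph{merge a system to scale $I$}, we group its centres by cubes of side $1/I$ and apply the lemma to each group. The result is a system at scale $I$.

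The next lemma treats centres which lie near a hyperplane.

\begin{lemma}\label{lem:narrow}
Suppose that $0$ is admissible in dimension $d-1$. If the centres of a system at scale $J$ in dimension $d$ lie within $C/J$ of an affine hyperplane of $\R^{d-1}$, then~\eqref{eq:admissible} holds with $\alpha=0$. The spectrum of $P$ may be taken in a ball of radius $O(1)$.
\end{lemma}

\begin{proof}
After a rotation and the change of variables in Lemma~\ref{lem:merge} with $I=1$, we may assume that $|\xi_{d-1}|\lesssim1/J$ on the spectrum of $Y$. Write $x=(x',s)$, and let $\lambda=cJ$ with $c$ small. Take a Schwartz function $\phi$ whose Fourier transform equals one on $[-1,1]$ and vanishes outside $[-2,2]$. The sampling formula gives
\[
 Y(x',s,t)=\sum_{j\in\mathbb Z}Y(x',j\lambda,t)\,\phi(s/\lambda-j).
\]
The restrictions of the packets to $s=j\lambda$ form a system in dimension $d-1$. Let $P_j$ be its correction, with depth at least $M'J^{-2}$. By Lemma~\ref{lem:merge} with $I=1$, we may take the spectra of the $P_j$ in a fixed ball. Put
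\[
 P=\sum_jP_j(x',t)\,\phi(s/\lambda-j).
\]
On the spectrum of $P$ we have $h\geq M'J^{-2}-4\lambda^{-2}$, which suffices for large $M'$. Moreover,
\begin{gather*}
 |Y-P|^2\lesssim\sum_j|\phi(s/\lambda-j)|\,|Y(x',j\lambda,t)-P_j(x',t)|^2,\\
 S(x',j\lambda,t)\lesssim(1+|s/\lambda-j|)^NS(x',s,t).
\end{gather*}
Each bound in~\eqref{eq:admissible} now follows from its counterpart in dimension $d-1$.
\end{proof}

We can now describe the inductive step. Three successive mergers would give the exponent $\alpha$ again. However, the mean square bound shows that the first merger can be nearly extremal only on a sparse set. On that set we damp the packets in all but a narrow family of directions, and Lemma~\ref{lem:narrow} handles the remaining ones.

\begin{proof}[Proof of Theorem~\ref{thm:square}]
We prove by induction on $d$ that $0$ is admissible. For $d=1$ this is the trivial exponent. Let $d\geq2$, and suppose that $0<\alpha\leq d-1$ is admissible. We shall show that
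\[
 \alpha-\gamma\alpha^2/3\ \text{ is admissible, where }\ \gamma=\frac1{4d(d^2+2)}.
\]
The infimum of the admissible exponents is itself admissible, so it must then be zero.

Consider a system at scale $J^3$, with sum $Y$ and energy $S_3$. We may assume that $J$ is large. Put $K=J^{\gamma\alpha}$, so that $K\leq J^{1/2}$ and $K^{d-1}\leq J^{\alpha/2}$. We write $\lessapprox$ for an inequality which holds up to a factor $C_\eps J^\eps$, where $\eps$ can be chosen arbitrarily small.

\emph{Two mergers.} Merge the system to scale $J^2$ and then to scale $J$. The resulting energies satisfy
\begin{equation}\label{eq:twomergers}
 S_2\lessapprox J^\alpha S_3,\quad \Av_{J^3}S_2\lessapprox S_3,\quad
 S_1\lessapprox J^\alpha S_2,\quad \Av_{J^2}S_1\lessapprox S_2.
\end{equation}
Denote the packets at scale $J$ by $(Y_v,a_v)$. Each $Y_v$ is a sum of original packets and corrections, so its spectrum lies in $h\geq-CJ^{-6}$.

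Tile $\R^d$ by cubes $q$ of side $J^2$, with centres $z_q$. Call $q$ \emph{bad} if
\[
 S_2(z_q)>J^{\alpha/2}S_3(z_q).
\]
Also tile $\R^d$ by large cubes of side $J^3$, and assign each $q$ to the large cube containing its centre. The function $S_2$ is slow for $|z|/J^2$, and $S_3$ is slow for $|z|/J^3$. The second estimate in~\eqref{eq:twomergers} and Chebyshev's inequality show that each large cube has $O(J^{d-\alpha/4})$ bad cubes.

\emph{Choice of directions.} Group the centres $v$ by cubes of side $1/K$, and label each group by the centre $u$ of its cube. There are $O(K^{d-1})$ labels. Let $\mathcal L_u$ consist of all lines with direction $(-2v,1)$, where $|v-u|\leq\sqrt d/K$.

Call $d$ labels \emph{transversal} if their convex hull in $\R^{d-1}$ contains a ball of radius $(\sqrt d+1)/K$. Moving the vertices by at most $\sqrt d/K$ leaves a ball of radius $1/K$ in the hull. The corresponding families of lines therefore satisfy the determinant condition with $\vartheta\gtrsim K^{1-d}$.

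A set of labels with no transversal $d$-tuple lies within $O(1/K)$ of a hyperplane. To see this, take a simplex of maximal volume with vertices in the set. Its inradius is $O(1/K)$, and hence so is one of its heights. By maximality, all the labels lie within that height of the hyperplane of the opposite face.

For each large cube and each transversal $d$-tuple, apply Lemma~\ref{lem:partition} to the bad cubes, with $J^2$ as the unit of length. Let $B_u$ be the union of all the cubes assigned to $u$ in any of these applications. For a bad cube $q$, let $\mathcal N_q$ be the set of labels to which $q$ was never assigned. This set contains no transversal $d$-tuple, so it lies within $O(1/K)$ of a hyperplane.

There are $O(K^{d(d-1)})$ tuples. Within one large cube, a line of $\mathcal L_u$ therefore meets at most
\begin{equation}\label{eq:count}
 CK^{d(d-1)+1}J^{1-\alpha/(4d)}
\end{equation}
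cubes of $B_u$. Define
\[
 W_u(z)=\max\bigl\{1,\ K^d(1+\dist(z,B_u)/J^2)^{-d}\bigr\}.
\]
This function is slow for $|z|/J^2$, and it equals one at distances greater than $KJ^2$ from $B_u$.

Take a segment of a line of $\mathcal L_u$ on which $t$ varies by $J^3$. The cubes within distance $KJ^2$ of it belong to $O(1)$ large cubes and are met by $O(K^{d-1})$ parallel lines. Each such cube is within distance $KJ^2$ of only a fraction $O(K/J)$ of the segment. By~\eqref{eq:count}, the mean of $\log W_u$ on the segment is at most
\[
 CK^{d^2+1}J^{-\alpha/(4d)}\log K\lesssim1.
\]
Here we used the choice of $\gamma$.

\emph{Damping.} For each $v$ in the group $u$, apply Lemma~\ref{lem:damping} to $W_u$ in the coordinates $(x+2tv,t)$, with $b=\ell_0=J^2$, $\ell=J^3$, and a large constant $M'$. We obtain $\Omega_v$ with $|\Omega_v|\lesssim1/W_u$.

Multiplication by a frequency $(\xi',\eta')$ of $\Omega_v-1$, written in these coordinates, changes the depth of a frequency $(\xi,\eta)$ of $Y_v$ by
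\[
 \eta'-2(\xi-v)\cdot\xi'-|\xi'|^2.
\]
This quantity lies between $(M'-C)J^{-3}$ and $CJ^{-2}$. For large $M'$, the spectrum of $(\Omega_v-1)Y_v$ is therefore in $h\geq MJ^{-6}$. Moreover, the pairs $(\Omega_vY_v,\,Ca_v/W_u)$ form a system at scale $J$.

Merge this system to scale $K$, using the same groups. Denote the resulting packets by $(Y'_u,a'_u)$, their sum by $Y'$, and their energy by $S_0$. The function $Y'-Y$ has spectrum in $h\geq MJ^{-6}$, and
\begin{equation}\label{eq:thirdmerger}
 \sum_uW_u^2(a'_u)^2\lessapprox(J/K)^\alpha S_1\lessapprox J^{2\alpha}K^{-\alpha}S_2,
 \qquad \Av_JS_0\lessapprox S_1.
\end{equation}

\emph{The last correction.} If $q$ is bad, let $P_q$ be the correction supplied by Lemma~\ref{lem:narrow} for the packets with labels in $\mathcal N_q$. Its spectrum is bounded and lies in $h\geq K^{-2}$. If $q$ is not bad, put $P_q=0$. Write $\rho_q(z)=1+|z-z_q|/J^2$.

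Suppose that $q$ is bad. For $u\notin\mathcal N_q$ we have $q\subset B_u$, and hence $W_u\geq K^d\rho_q^{-d}$. Therefore, by~\eqref{eq:thirdmerger} and~\eqref{eq:twomergers},
\begin{align*}
 |Y'-P_q|^2&\lessapprox\sum_{u\in\mathcal N_q}(a'_u)^2+K^{d-1}\sum_{u\notin\mathcal N_q}(a'_u)^2\\
 &\lesssim\rho_q^{2d}\sum_uW_u^2(a'_u)^2\lessapprox\rho_q^{2d}J^{3\alpha}K^{-\alpha}S_3.
\end{align*}
If $q$ is not bad, slowness gives $S_2\lesssim\rho_q^NJ^{\alpha/2}S_3$ for some $N$. Since $K^{d-1}\leq J^{\alpha/2}$,
\[
 |Y'-P_q|^2\lesssim K^{d-1}S_0\lessapprox\rho_q^NJ^{3\alpha}K^{-\alpha}S_3.
\]
In both cases, Lemma~\ref{lem:narrow} and~\eqref{eq:orthogonal} also give $\Av_K|Y'-P_q|^2\lessapprox S_0$.

Let $\psi_q$ be the convolution of $\mathbf 1_q$ with a fixed nonnegative Schwartz function of integral one and compact spectrum, dilated by $J^2$. Then $\sum\psi_q=1$, and $\psi_q$ decays faster than any power of $\rho_q$. Put
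\[
 Q=Y'-\sum_q\psi_qP_q=\sum_q\psi_q(Y'-P_q).
\]
Multiplication by $\psi_q$ changes the depth by $O(J^{-2})$, which is much smaller than $K^{-2}$. Thus $Q-Y$ has spectrum in $h\geq MJ^{-6}$. By convexity $|Q|^2\leq\sum\psi_q|Y'-P_q|^2$, and so
\[
 |Q|^2\lessapprox J^{3\alpha}K^{-\alpha}S_3=(J^3)^{\alpha-\gamma\alpha^2/3}S_3,
 \qquad \Av_K|Q|^2\lessapprox S_0.
\]
Finally, \eqref{eq:thirdmerger} and~\eqref{eq:twomergers} yield
\[
 \Av_{J^3}|Q|^2\lesssim\Av_{5J^3}\Av_{J^3}\Av_{J^2}\Av_J\Av_K|Q|^2\lessapprox\Av_{5J^3}S_3\lesssim S_3.
\]
Both parts of~\eqref{eq:admissible} hold at scale $J^3$ with the smaller exponent.
\end{proof}

Constant majorants give a discrete consequence in every dimension. If $\mu\in L^1(\mathbb T^d)$ and $\widehat\mu(k,l)=0$ whenever $l>|k|^2$, then
\[
 \sum_{|k|\leq J}|\widehat\mu(k,|k|^2)|^2\leq C_\eps J^\eps\norm{\mu}_1^2.
\]
Indeed, we may assume that $\mu$ is a trigonometric polynomial. Take $Y_v=\widehat\mu(k,|k|^2)e^{i(v\cdot x+|v|^2t)}$ with $v=k/J$, and form the mean value of $(Y-P)\overline{\mu(x/J,t/J^2)}$. For $d=2$, Fournier's theorem~\cite{Fournier} gives this without the factor $J^\eps$.

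\section{The Favard constant in arbitrary dimension}\label{sec:upper}

We return to the ball. For a unit vector $\omega$, let $z^\perp$ be the component of $z$ orthogonal to $\omega$. A \emph{spherical packet} with centre $\omega$ and scale $J$ is defined as before, using the norm
\[
 |z|_{\omega,J}=|z^\perp|/J+|z\cdot\omega|/J^2
\]
and the spectral conditions $|\zeta-\omega|\leq C/J$ and $\bigl||\zeta|-1\bigr|\leq C/J^2$. Systems are defined accordingly. On a small cap, the sphere is close enough to a paraboloid for Lemma~\ref{lem:merge} to apply.

\begin{lemma}\label{lem:sphericalMerge}
Let $I$ be large and $I\leq J\leq I^2$. Consider a spherical system at scale $J$ whose centres lie within $C/I$ of $\omega$. There is a spherical packet $(Q,a)$ with centre $\omega$ and scale $I$ such that $Q-Y$ has spectrum in $|\zeta|\leq1-J^{-2}$ and $a^2\lesssim(J/I)^\eps S$.
\end{lemma}

\begin{proof}
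Take $\omega=-e_d$. Multiply by $e^{iz_d}$ and put $t=z_d/2$, so that $\zeta=(\xi,\eta/2-1)$. For $|\xi|\lesssim I^{-1}$ and $|\eta|\lesssim I^{-2}$,
\[
 1-|\zeta|^2=h(\xi,\eta)-\eta^2/4=h(\xi,\eta)+O(J^{-2}).
\]
To a spherical centre $(v,-\sqrt{1-|v|^2})$ we associate the centre $v$ on the paraboloid. The long directions of the two norms differ by $O(I^{-3})=O(1/J)$, so the norms are equivalent. The two kinds of packets therefore correspond, at both scales. Apply Lemma~\ref{lem:merge} with $\alpha=0$, taking $M$ large enough to absorb the error $O(J^{-2})$.
\end{proof}

It remains to control the overlap of the packets. A \emph{$\delta$-tube} is a cylinder of length one and radius $\delta$. The Nikodym maximal function $N_\delta u(z)$ is the supremum of the means of $|u|$ over the $\delta$-tubes centred at $z$.

\begin{theorem}\label{thm:upper}
Suppose that, for some $1<p<\infty$ and $\nu\geq0$,
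\begin{equation}\label{eq:Nikodym}
 \int_{\R^d}(N_\delta u)^p\leq C\delta^{-\nu}\int_{\R^d}|u|^p
\end{equation}
for all $u$ and all $0<\delta<1$. Then $\kappa_r\leq C_\eps r^{\nu/4+\eps}$ for every $\eps>0$.
\end{theorem}

The square function alone would lead to~\eqref{eq:Nikodym} with $p=1$, where no useful estimate holds. We therefore alternate mergers with damping. This replaces the arithmetic mean of a weight along a tube by its mean of order $1/p$.

\begin{proof}
Fix $0<\eps<\frac12$ and an integer $m\geq1/\eps$. Define $R$ by $R^{2m}=r^{1-\eps}$, so that $R\leq r^\eps$. We may assume that $r$ is large. Let $\mu$ be as in~\eqref{eq:kappa}, with norm one, and let $|g|\leq1$. We must estimate $\int T_rg\,\overline\mu$.

\emph{The initial packets.} Split $\varphi_r$ smoothly at the scale $R^{-2m}$ into a part supported in $|s-1|\leq2R^{-2m}$ and a part supported in $s\geq1+R^{-2m}$. On the second support, $s^{-r/2}\leq e^{-r^\eps/4}$. The argument for~\eqref{eq:L1kernel} shows that the second part has a kernel of norm $O(1)$, and we disregard it. Let $Y$ be the result of applying the first part to $g$.

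For $1\leq k\leq m$, choose a maximal $R^{-k}$-separated set of unit vectors, which we call centres of level $k$. Assign each centre of level $k+1$ to a nearest centre of level $k$. A smooth angular partition of unity, indexed by the centres $\theta$ of level $m$, gives $Y=\sum_\theta g*k_\theta$.

Fix an integer $N\geq(p+1)(d+1)$, and let $\Psi_\theta$ be the probability density proportional to $(1+|z|_{\theta,R^m})^{-N}$. Each derivative of the multiplier, taken at the scale of its support, costs a factor $O(r^\eps)$. Hence $|k_\theta|\lesssim r^{N\eps}\Psi_\theta$.

Let $\phi$ be a fixed Schwartz function whose Fourier transform equals one on a large ball, and put
\[
 g_\theta=g*\bigl(e^{i\theta\cdot z}R^{-md}\phi(z/R^m)\bigr).
\]
Then $g*k_\theta=g_\theta*k_\theta$. The frequencies $\theta$ are $R^{-m}$-separated, so Bessel's inequality gives
\begin{equation}\label{eq:Bessel}
 \sum_\theta|g_\theta(z)|^2\lesssim1\qquad\text{for all }z.
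\end{equation}
With $a_\theta^2=Cr^{2N\eps}|g_\theta|^2*\Psi_\theta$, the pairs $(g*k_\theta,a_\theta)$ form a spherical system at scale $R^m$.

\emph{The weights.} Put $b=R^{m+1}$ and $w=|\mu|*b^{-d}(1+|z|/b)^{-d-1}$. For a unit vector $\omega$ and $1\leq k\leq m$, let $\Psi_{\omega,k}$ be the probability density proportional to
\[
 \Bigl(1+\frac{|z^\perp|}b+\frac{|z\cdot\omega|}{\max(b,R^{2k})}\Bigr)^{-(m-k+1)(d+1)},
\]
and set
\[
 w_{\omega,k}=(w^{1/p}*\Psi_{\omega,k})^p.
\]
This weight is slow for the norm appearing in $\Psi_{\omega,k}$, with exponent $p(d+1)$ when $k=m$. Since $w$ is slow for $|z|/b$, we have $w_{\omega,1}\gtrsim w$. If $k<m$ and $|\omega-\omega'|\leq R^{-k}$, then $R^{-k}R^{2k+2}\leq b$. The corresponding norms are therefore equivalent, and
\begin{equation}\label{eq:directions}
 w_{\omega,k+1}\lesssim w_{\omega',k+1}.
\end{equation}

For $k<m$ put
\[
 W_{\omega,k}=\max(1,\,w_{\omega,k}/w_{\omega,k+1})^{1/2}.
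\]
We claim that $\log W_{\omega,k}$ has bounded mean on every segment of length $R^{2k+2}$ parallel to $\omega$. The exponents of consecutive kernels differ by $d+1$, so $\Psi_{\omega,k}*\Psi_{\omega,k+1}\lesssim\Psi_{\omega,k+1}$. By slowness, the mean of $w_{\omega,k}^{1/p}$ over such a segment starting at $z$ is at most a constant times
\[
 (w_{\omega,k}^{1/p}*\Psi_{\omega,k+1})(z)\lesssim w_{\omega,k+1}^{1/p}(z).
\]
On this segment $w_{\omega,k+1}$ is comparable to its value at $z$. Thus $W_{\omega,k}^{2/p}$ has bounded mean, and Jensen's inequality proves the claim.

\emph{The iteration.} Put $G=\sum_\theta a_\theta^2w_{\theta,m}$. For $k=m,m-1,\ldots,1$ we construct a spherical system $(Q_\omega,a_\omega)$ at scale $R^k$, indexed by centres of level $k$, with three properties. Each $Q_\omega$ has spectrum in $|\zeta|\leq1+2R^{-2m}$. The function $\sum Q_\omega-Y$ has compact spectrum in the open unit ball. Finally,
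\begin{equation}\label{eq:invariant}
 \sum_\omega a_\omega^2w_{\omega,k}\lesssim R^{(m-k)/m}G.
\end{equation}
The initial packets serve for $k=m$.

Given the system of level $k+1$, where $k\geq1$, merge the packets assigned to a centre $\omega$ of level $k$ by Lemma~\ref{lem:sphericalMerge}. In view of~\eqref{eq:directions}, the resulting packet $(\widetilde Q,\widetilde a)$ satisfies
\[
 \widetilde a^{\,2}w_{\omega,k+1}\lesssim R^{1/m}\sum_{\omega'}a_{\omega'}^2w_{\omega',k+1},
\]
the sum being taken over the centres assigned to $\omega$. Apply Lemma~\ref{lem:damping} to $W_{\omega,k}$, with $y=z^\perp$, $t=-z\cdot\omega$, $\ell_0=R^{2k}$, and $\ell=R^{2k+2}$. Put
\[
 Q_\omega=\Omega\widetilde Q,\qquad a_\omega=C\widetilde a/W_{\omega,k}.
\]
This is a spherical packet at scale $R^k$. Since $a_\omega^2w_{\omega,k}\lesssim\widetilde a^{\,2}w_{\omega,k+1}$, estimate~\eqref{eq:invariant} holds at level $k$.

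We check the spectrum. A frequency of $\Omega-1$ has the form $\xi-\eta\omega$, where $\xi\perp\omega$, $|\xi|\leq1/b$, and $MR^{-2k-2}\leq\eta\leq R^{-2k}$. If $\zeta$ is a frequency of $\widetilde Q$, then $\zeta\cdot\omega\geq\frac34$ and $|\zeta^\perp|\lesssim R^{-k}$. Hence
\[
 |\zeta+\xi-\eta\omega|^2\leq1+CR^{-2m}+CR^{-k}/b-\eta\leq1-(M-C)R^{-2k-2}.
\]
For large $M$ the spectrum of $Q_\omega-\widetilde Q$ lies in the open unit ball. This completes the construction. There are only $m$ levels, so all constants are independent of $r$.

\emph{The final estimate.} Let $Q$ be the sum of the system of level one. It has $O(R^{d-1})$ terms, and $w_{\omega,1}\gtrsim w$. Thus~\eqref{eq:invariant} gives $|Q|^2\lesssim R^dG/w$. The function $Q-Y$ is orthogonal to $\mu$, so
\[
 \Bigl|\int Y\overline\mu\Bigr|^2\leq\int|Q|^2|\mu|\lesssim R^d\int\frac Gw\,|\mu|.
\]
The quotient $G/w$ is slow for $|z|/R^m$, and is therefore bounded by a constant times its mean over a ball of radius $R^m$. The mean of $|\mu|$ over such a ball is $O(R^dw)$. By Fubini's theorem the last integral is $O(R^d\int G)$.

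Our choice of $N$ gives $w_{\theta,m}*\Psi_\theta\lesssim w_{\theta,m}$. Together with~\eqref{eq:Bessel}, this yields
\[
 \int G\lesssim r^{2N\eps}\int\sum_\theta|g_\theta|^2w_{\theta,m}
 \lesssim r^{2N\eps}\int\sup_\theta\,(w^{1/p}*\Psi_{\theta,m})^p.
\]
The kernel $\Psi_{\theta,m}$ is dominated by a sum, with coefficients $C2^{-j}$, of normalized indicators of cylinders of length $2^jR^{2m}$ and radius $2^jb$. Each is a dilate of a $\delta$-tube with $\delta=R^{1-m}\geq r^{-1/2}$. By~\eqref{eq:Nikodym}, the last integral is $O(r^{\nu/2}\int w)=O(r^{\nu/2})$.

We have proved that $\kappa_r\lesssim r^{\nu/4+(N+d)\eps}$. Since $N$ does not depend on $\eps$, the theorem follows.
\end{proof}

\section{The Favard constant on \texorpdfstring{$S^2$ and $S^3$}{S2 and S3}}

Theorem~\ref{thm:upper} allows an arbitrarily large exponent $p$. This is why the solution of the three-dimensional Kakeya set problem is enough for our purpose.

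\begin{theorem}\label{thm:S2S3}
For $d=2$ and $d=3$, and for every $\eps>0$,
\[
 \lim_{n\to\infty}n^rK_r(n,S^d)\leq C_\eps r^\eps.
\]
For every $d\geq4$ the limit is at most $C_{d,\eps}r^{(d-2)/8+\eps}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:transfer} and Theorem~\ref{thm:upper}, we only need~\eqref{eq:Nikodym}. C\'ordoba~\cite{Cordoba} proved it for $d=2$, $p=2$, and every $\nu>0$. Wolff~\cite{Wolff} proved it for $p=(d+2)/2$ and every $\nu>(d-2)/2$.

For $d=3$ we use the following result of Wang and Zahl~\cite[Corollary~1.10]{WZ}. For each $\nu>0$ there is $p_0$ such that the following holds for small $\delta$. Let $\mathcal T$ be a family of $\delta$-tubes in the unit ball of $\R^3$, no two of which share more than half their volume. Suppose that each convex set $V$ contains at most $C|V|\delta^{-2}$ of the tubes. If $|E\cap T|\geq\lambda|T|$ for all $T\in\mathcal T$, then
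\begin{equation}\label{eq:WZ}
 |E|\gtrsim\delta^\nu\lambda^{p_0}\,\delta^2\,\#\mathcal T.
\end{equation}

To estimate the set where $N_\delta\mathbf 1_E>\lambda$, it suffices by finite covering and localization to consider centres in a small ball and tubes within angle $\pi/4$ of the vertical. In one horizontal section of this set, choose a maximal $10\delta$-separated family of points, each with its tube. Any two of these tubes are disjoint on one side of the plane of the section, so they share at most half their volume.

A convex set $V$ containing one of the tubes extends a distance $\gtrsim1$ from that plane. Its section therefore has area $O(|V|)$. The tubes contained in $V$ contribute disjoint discs of radius $\delta$ to this section, so there are $O(|V|\delta^{-2})$ of them. By~\eqref{eq:WZ}, the section of the level set has area $O(\delta^{-\nu}\lambda^{-p_0}|E\cap B|)$, where $B$ is a unit ball containing the tubes.

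Integrating over the height and summing the localizations, we obtain
\[
 |\{N_\delta\mathbf 1_E>\lambda\}|\lesssim\delta^{-\nu}\lambda^{-p_0}|E|.
\]
Interpolation with the trivial $L^\infty$ bound gives~\eqref{eq:Nikodym} for $p>p_0$.
\end{proof}

In particular, in every dimension $d\geq2$, the ratio of the Bohr constant to the Favard constant is at least $c_\eps r^{(3d-2)/8-\eps}$ for large $r$ and $n\geq n_0(r,d)$.

The Nikodym maximal conjecture asserts~\eqref{eq:Nikodym} for $p=d$ and every $\nu>0$, and so gives $\kappa_r\leq C_\eps r^\eps$. It is equivalent to the Kakeya maximal conjecture and follows from the local smoothing conjecture; see~\cite{Tao}. A proof of the Kakeya maximal conjecture for $d=3$ has been announced in~\cite{OpenAI}, and the introduction of~\cite{Kulkarni} reports a recent manuscript on local smoothing in all dimensions. We have not verified these works and do not use them. A proof of local smoothing in all dimensions would extend~\eqref{eq:introFavard} to every sphere.

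\section{A lower bound for the Favard constant}

It remains to show that the geometry of tubes really enters the problem. For a $\delta$-tube $T$ with a chosen direction, let $T^*$ be its translate by two units in that direction. Put
\[
 \Gamma_d(\delta)=\sup\frac{\sum_j|T_j|}{|\bigcup_jT_j|},
\]
the supremum being taken over finite families of $\delta$-tubes for which the $T_j^*$ are disjoint. This is the compression used by Fefferman~\cite{Fefferman} for the ball multiplier. The Perron tree construction~\cite[Chapter~X, \S\,1]{Stein} gives
\[
 \Gamma_2(\delta)\gtrsim\frac{\log(1/\delta)}{\log\log(1/\delta)}.
\]
Taking products with a unit cube and filling them with parallel tubes gives the same bound for every $d\geq2$.

Our test functions must have no low frequencies. We therefore replace the indicator of a tube by an outer function. Its size off the tube is small, but the multiplier $T_r$ evaluates it at a complex point, where it is larger.

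\begin{theorem}\label{thm:lower}
For $d\geq2$ and all sufficiently large $r$,
\[
 \kappa_r\geq c\,\min\{\Gamma_d(r^{-1/2}),\,r\}^{1/(20\pi)}.
\]
In particular, $\kappa_r\geq c(\log r)^c$ for some $c>0$. If $\kappa_r=r^{o(1)}$, then $\Gamma_d(\delta)=\delta^{-o(1)}$.
\end{theorem}

\begin{proof}
Take a family of $r^{-1/2}$-tubes as in the definition of $\Gamma_d$, with ratio $\Gamma$, and dilate it by $r$. Put $\lambda=\min(\Gamma,r)^{-1/2}$. Let $O$ be the outer function in the upper half-plane whose boundary modulus is $1$ on $[0,1]$ and $\lambda$ elsewhere, and set $F(s)=(s+i)^{-2}O(s)$. Then $\widehat F$ is bounded by an absolute constant and supported in $[0,\infty)$.

For $2\leq s\leq3$, the harmonic measure of $[0,1]$ at $s+i$ is at least $\beta=1/(10\pi)$. Therefore
\begin{equation}\label{eq:outer}
 |F(s+i)|\gtrsim\lambda^{1-\beta},\qquad 2\leq s\leq3.
\end{equation}

Place the origin at the centre of the base of $T_j$, and let $\omega$ be its direction. In the variables $y=z^\perp/\sqrt r$ and $s=z\cdot\omega/r$, the tube is $|y|\leq1$, $0\leq s\leq1$. Fix a nonzero smooth $\phi\geq0$ supported in $|y|\leq1$, and put
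\[
 \mu_j(z)=e^{i\omega\cdot z}\phi(y)F(s).
\]
The spectrum of $\mu_j$ lies in the half-space $\zeta\cdot\omega\geq1$, so $\widehat{\mu_j}$ vanishes on the unit ball.

Let $\xi$ and $\sigma\geq0$ be the variables dual to $y$ and $s$. With $u=\sigma+|\xi|^2/2+\sigma^2/(2r)$, we have $|\zeta|^{-r}=(1+2u/r)^{-r/2}$. Since
\[
 0\leq(1+2u/r)^{-r/2}-e^{-u}\leq\frac{u^2}r\,(1+u/4)^{-4},
\]
it follows that $|\zeta|^{-r}=e^{-\sigma-|\xi|^2/2}+O(r^{-1}(1+\sigma)^{-2})$. Hence
\[
 T_r\mu_j(z)=e^{i\omega\cdot z}\,(e^{\Delta/2}\phi)(y)\,F(s+i)+O(1/r).
\]
By~\eqref{eq:outer} and $\lambda\geq r^{-1/2}$, we obtain $|T_r\mu_j|\gtrsim\lambda^{1-\beta}$ on $T_j^*$.

Now let $\mu=\sum\pm\mu_j$, with independent random signs, and put $V=\sum|T_j|$. The expected modulus of a sum with random signs is at least the modulus of each term. As the $T_j^*$ are disjoint,
\[
 \mathbb E\norm{T_r\mu}_1\gtrsim\lambda^{1-\beta}V.
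\]
For the norm of $\mu$, use the Cauchy--Schwarz inequality on the parts $\mu_j\mathbf 1_{T_j}$ and the triangle inequality on the remaining parts. This gives
\[
 \mathbb E\norm{\mu}_1\lesssim\Bigl|\bigcup_jT_j\Bigr|^{1/2}V^{1/2}+\lambda V\lesssim\lambda V.
\]
Comparison with~\eqref{eq:kappa} yields $\kappa_r\gtrsim\lambda^{-\beta}$, which is the asserted bound.
\end{proof}

Together with Proposition~\ref{prop:transfer} and Theorem~\ref{thm:S2S3}, this completes the proof of~\eqref{eq:introFavard}.

Our estimates concern large $r$, with the degree tending to infinity first. They do not determine the Favard constant for $r=2$, and they do not cover degrees comparable to $r$. The precise order of $\kappa_r$ between the two bounds in~\eqref{eq:introFavard} also remains open.

\end{document}
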